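\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Ot}{\widetilde O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\poly}{poly}

\title{Subquadratic Smoothed Running-Time of the $k$-Means Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means method has polynomial smoothed running-time, but the known bound
grows like $n^{34}$ in the number $n$ of data points. In practice, the method
usually needs far fewer than $n$ iterations.

We prove that, for every fixed number $k$ of clusters and every fixed dimension
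$d$, the expected number of iterations is at most
$n^{3/2}\cdot\poly(\log n,1/\sigma)$, where $\sigma$ is the standard deviation
of the perturbation. The same bound holds for the total number of reassignments
and for the total time needed to compute the run exactly.

For fixed $\sigma$, the number of iterations drops to
$\sqrt n\cdot\poly(\log n)$ if no critical point of the limiting expected
potential has more than one degenerate direction. In one dimension this bound
holds for all instances, and its exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction}

The $k$-means method, which goes back to Lloyd~\cite{Lloyd}, clusters a point
set by alternating two steps: points join their nearest center, and centers move
to the means of their clusters. Its users find that it stops after far fewer
iterations than there are data points~\cite[Section~10.4.3]{Duda}. In the worst
case, however, it needs exponentially many iterations, even in the
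plane~\cite{Vattani}.

Smoothed analysis~\cite{ST} was designed for such discrepancies. It measures the
expected running-time on an adversarial instance to which a little random noise
has been added. For $k$-means, this quantity is polynomial~\cite{AMR}. That
explains why exponential runs are not seen. It does not explain why the method
scales to large data sets, since the exponent of $n$ in the bound is $34$.

This paper is about the exponent of $n$ when $k$ and $d$ are fixed. The earlier
analyses divide the initial potential by the smallest improvement in a short
sequence of iterations. The potential is of order $n$, and moving one point
between two large clusters may improve it by only about $1/n$. So even a
flawless analysis of this kind should not be expected to get below $n^2$. We get
below $n^2$ by showing that small improvements can occur only while the potential
lies in a few short intervals.

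\subsection{$k$-Means Method}

The input consists of a set $\X\subseteq\RR^d$ of $n$ points and $k$ initial
centers. An \emph{iteration} has two steps.
\begin{enumerate}
\item Put each point of $\X$ into the cluster of a nearest center.
\item Move each center to the center of mass of its cluster.
\end{enumerate}
As in~\cite{AMR}, a center whose cluster is empty is removed. The method stops
when an iteration leaves the clustering unchanged. A \emph{reassignment} is a
change of cluster by one point in one iteration.

In the smoothed model, an adversary chooses $\mu_1,\dots,\mu_n\in[0,1]^d$, and
the data points are independent Gaussian vectors with these means and covariance
$\sigma^2I$. We take $\sigma\le1$, as larger values reduce to $\sigma=1$ by
scaling. In all our upper bounds, the adversary may choose the initial centers
after seeing the perturbed points.

\subsection{Related Work}

Counting Voronoi partitions bounds the number of iterations by
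$n^{O(kd)}$~\cite{Inaba}. Vattani~\cite{Vattani} proved a lower bound of
$2^{\Omega(k)}$ in the plane. On the line, two clusters suffice to force
$\Omega(n)$ iterations~\cite{HS}.

Arthur and Vassilvitskii~\cite{AV} proved the smoothed bound
$\poly(n^k,1/\sigma)$. Manthey and R\"oglin~\cite{MR}, whose paper is our starting
point, improved it to $\poly(n^{\sqrt k},1/\sigma)$ and to
$k^{kd}\poly(n,1/\sigma)$. For $d=1$ and fixed $k$, their analysis gives
$n^7/\sigma^2$ up to logarithmic factors. Arthur, Manthey, and
R\"oglin~\cite{AMR} then proved the bound $O(n^{34}k^{34}d^8\log^4(n)/\sigma^6)$.
They remarked that bounding the smallest improvement is probably too pessimistic
to match experiments. We know of no published improvement of their bound.

Faster rates are known for other goals. For well-separated mixtures and good
initial centers, $O(\log n)$ iterations give a small classification
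error~\cite{LZ}. The smallest Frank--Wolfe gap among the first $t$ iterations is
$O(1/t)$~\cite{PJL}. These results do not bound the time until termination.

We use several ideas from elsewhere. From Manthey and R\"oglin~\cite{MR} we take
the observation that few points near the bisectors allow only few clusterings.
The view of $k$-means as a gradient method is classical~\cite{BB}.
Lemma~\ref{lem:sard} is a version of Yomdin's quantitative Sard
theorem~\cite{Yomdin}, proved by selecting a curve as in work of
Kurdyka~\cite{Kurdyka}. Portales, Cazelles, and Pauwels~\cite{PCP} used related
geometric tools to show that Lloyd's method converges for continuous
distributions, and Emelianenko, Ju, and Rand~\cite{EJR} showed that centers do
not collide in that setting. The Hessian of the expected potential was studied by
Pollard~\cite{Pollard}. Our implementation modifies the heap algorithm of Hamerly
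and Drake~\cite{HD}.

\subsection{New Results}

Our main result lowers the exponent of $n$ to $3/2$.

\begin{theorem}\label{thm:main}
For all fixed $k$ and $d$ there is a constant $C$ such that, for all means and all
$\sigma\le1$, the expected number of iterations and the expected total number of
reassignments are
\[
  O\bigl(n^{3/2}\cdot(\ln(n)/\sigma)^C\bigr).
\]
Moreover, for $1\le s\le\sqrt n$, the expected number of iterations that reassign
at least $s$ points is $O\bigl(n^{3/2}s^{-2}\cdot(\ln(n)/\sigma)^C\bigr)$.
\end{theorem}

A plain iteration takes linear time. However, most points need not be looked at
in most iterations, and the whole run costs about as much as $\sqrt n$ passes
over the data.

\begin{theorem}\label{thm:time}
For all fixed $k$ and $d$ there are a constant $C$ and a real-RAM algorithm that,
given $\X$, $\sigma$, and the initial centers, computes all centers and all
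reassignments of the run of $k$-means. Its output is exact, and its expected
running-time is $O\bigl(n^{3/2}\cdot(\ln(n)/\sigma)^C\bigr)$.
\end{theorem}

The number of iterations is sublinear unless the instance is degenerate in at
least two directions at once. For a probability measure $\nu$ on $[0,1]^d$ and
$j\le k$, let
\[
  F_\nu(c_1,\dots,c_j)=\mathbb E\,\min_i\norm{x-c_i}^2,
  \qquad x\sim\nu*\mathcal N(0,\sigma^2I).
\]
This function is twice continuously differentiable where the centers are distinct
(Lemma~\ref{lem:volume}). The \emph{degeneracy} of $\nu$ is the largest dimension
of the kernel of its Hessian at a critical point with at most $k$ centers, all of
them distinct.

\begin{theorem}\label{thm:deg}
Fix $k$, $d$, $\sigma$, an integer $r\ge1$, and a measure $\nu$ of degeneracy at
most $r$. Then $\nu$ has a neighborhood $\mathcal U$ in the weak topology with the
following property. If the empirical distribution of $\mu_1,\dots,\mu_n$ lies in
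$\mathcal U$, then the expected number of iterations is $O(n^{r/2}\log^Cn)$,
where $C$ depends only on $k$ and $d$.
\end{theorem}

\begin{corollary}\label{cor:line}
Let $d=1$, and fix $k$ and $\sigma$. Uniformly over all means, the expected number
of iterations is $O(\sqrt n\,\log^Cn)$.
\end{corollary}

Finally, we show that no exponent below $1/2$ is possible in any dimension.

\begin{theorem}\label{thm:lower}
Let $k=2$. In both of the following cases there are, for all large $n$, means and
initial centers for which the statement holds with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] For $d=1$, any $\varepsilon>0$, and a suitable constant
  $\sigma=\sigma(\varepsilon)$, there are at least $n^{1/2-\varepsilon}$
  iterations.
\item[(b)] For any fixed $d\ge2$ and $\sigma$, there are
  $\sqrt n/\log^{O(1)}n$ iterations that each reassign at least $\sqrt n$ points.
\end{enumerate}
\end{theorem}

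Thus the exponent in Corollary~\ref{cor:line} is optimal, and so is the last bound
of Theorem~\ref{thm:main} at $s=\sqrt n$. For the number of all iterations in
dimension $d\ge2$, we do not close the gap between $1/2$ and $3/2$. Also, $C$
grows with $k$ and $d$. Our bounds therefore do not supersede~\cite{AMR} when $k$
or $d$ is large or when $\sigma$ is polynomially small in $n$.

\subsection{Outline}

Section~\ref{sec:property} isolates the one property of perturbed point sets that
Theorem~\ref{thm:main} needs: every polytope contains about as many points as
expected.

We measure an iteration by its \emph{force}, which is half the norm of the
gradient of the potential. If the force is at most $\sqrt n$, then the centers are
nearly critical for the expected potential. In Section~\ref{sec:force} we deduce
that such iterations occur only in a range of potential values of total length
about $\sqrt n$, instead of $n$. We also show that there are only about $\sqrt n$
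other iterations. In Section~\ref{sec:calm} we show that the force bounds the
number of points that can change their cluster.

Section~\ref{sec:sub} contains the count of nearly critical configurations behind
Theorem~\ref{thm:deg}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. The upper bounds are assembled in
Section~\ref{sec:putting}.

\subsection{Preliminaries}

From now on we scale the instance by $1/\sigma$, which does not affect the run.
The points then have covariance $I$ and means $\mu_\ell\in[0,1/\sigma]^d$. Let
\[
  \Lambda=\ln(n)/\sigma,\qquad Q=[-\Lambda,\Lambda]^d,\qquad
  \rho=2\sqrt d\,\Lambda=\operatorname{diam}Q .
\]
We write $\Ot(f)$ for a quantity bounded by $\Lambda^Cf$, where $C$ depends only
on $k$ and $d$. We assume that $n$, and hence $\Lambda$, exceeds a suitable
constant. For bounded $n$ there is nothing to prove.

Let $\varphi$ be the standard Gaussian density, and let
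$\lambda(x)=\sum_\ell\varphi(x-\mu_\ell)$. For a set $S$, let $N(S)=|\X\cap S|$
and $\lambda(S)=\int_S\lambda=\mathbb E\,N(S)$. A slab of width $w$ has
$\lambda$-measure at most $wn$. Since $\nabla\ln\lambda(x)$ is a convex
combination of the vectors $\mu_\ell-x$, we have
\begin{equation}\label{eq:lip}
  \lambda(y)\ge\lambda(x)/e\qquad
  \text{for all $x,y\in Q$ with $\norm{x-y}\le1/\rho$.}
\end{equation}

A \emph{configuration} $c$ is a tuple of at most $k$ distinct centers in $Q$. Its
Voronoi cells $V_i=V_i(c)$ are taken within $Q$, with ties going to the smaller
index. We define
\[
  \Psi(c)=\sum_i\sum_{x\in\X\cap V_i}\norm{x-c_i}^2,\qquad
  G_i(c)=\sum_{x\in\X\cap V_i}(x-c_i),\qquad G=(G_i)_i .
\]
The function $\Psi$ is the \emph{potential}. Replacing the sums over $\X\cap V_i$
by integrals against $\lambda$ over $V_i$ gives the expectations $\bar\Psi$ and
$\bar G$.

The iterations are numbered $0,\dots,T$, and $c^t$ denotes the centers at the
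start of iteration $t$. We set iteration $0$ aside, so $t$ ranges over
$1,\dots,T$. Suppose that $\X\subseteq Q$. The \emph{force} of iteration $t$ is
$g_t=\norm{G(c^t)}$. A center with a nonempty cluster moves by $G_i/N(V_i)$, and
these movements lower the potential by
$\delta_t=\sum_iN(V_i)\norm{c_i^{t+1}-c_i^t}^2$. Hence
\begin{equation}\label{eq:drop}
  g_t^2/n\;\le\;\delta_t\;\le\;
  \min\bigl\{\sqrt k\,\rho\,g_t,\ \Psi(c^t)-\Psi(c^{t+1})\bigr\}.
\end{equation}

Almost surely, distinct nonempty subsets of $\X$ have distinct centers of mass,
and no data point is equidistant from the centers of mass of two disjoint nonempty
subsets. Indeed, each violation is a nontrivial polynomial equation. We assume
this throughout, so there are no ties for $t\ge1$.

\begin{lemma}\label{lem:count}
Consider a set of iterations of one run in which all points, apart from a fixed
set of $m$ points, are always assigned to the same clusters. This set contains at
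most $(m+2)^{O(1)}$ iterations. In particular, $T\le n^{O(1)}$.
\end{lemma}

\begin{proof}
The assignment of the $m$ points is determined by how each of at most $k^2$
bisectors splits them, and a hyperplane can split them in only $(m+2)^{O(1)}$ ways.
As the potential decreases, only the final clustering is repeated, and it is
repeated once.
\end{proof}

\section{Regularity of Perturbed Point Sets}\label{sec:property}

By a \emph{polytope} we mean an intersection of $Q$ with at most $k+2d+2$ open or
closed halfspaces. We call $\X$ \emph{regular} if $\X\subseteq Q$ and every
polytope $S$ satisfies
\[
  |N(S)-\lambda(S)|\le2\Lambda\sqrt{\lambda(S)}+2\Lambda^2 .
\]
The right-hand side is at most $\lambda(S)/4+6\Lambda^2$. Thus, for regular $\X$,
\begin{equation}\label{eq:ratio}
  N(S)\le2\lambda(S)+\Lambda^3,\qquad\text{and}\qquad
  \tfrac12\le\frac{N(S)}{\lambda(S)}\le2
  \ \text{ if }\max\{N(S),\lambda(S)\}\ge\Lambda^3 .
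\end{equation}

\begin{lemma}\label{lem:regular}
The set $\X$ is regular with probability $1-e^{-\Omega(\ln^2n)}$.
\end{lemma}

\begin{proof}
A point outside $Q$ has a coordinate that deviates from its mean by at least
$\ln n-1$. Such a point exists with probability $e^{-\Omega(\ln^2n)}$.

Round the unit normals and offsets of the halfspaces to a grid of mesh
$(n\Lambda)^{-3}$, and shift the rounded halfspaces inwards or outwards by
$n^{-2}$. This yields a fixed family of $(n\Lambda)^{O(1)}=e^{O(\Lambda)}$
polytopes in which every polytope $S$ has bounds $S^-\subseteq S\subseteq S^+$.
The set $S^+\setminus S^-$ lies in $O(1)$ slabs of width $O(n^{-2})$, so its
$\lambda$-measure is at most $1$.

By Bernstein's inequality, a member $S'$ of the family violates
$|N(S')-\lambda(S')|\le\Lambda\sqrt{2\lambda(S')}+\Lambda^2$ with probability at
most $2e^{-\Lambda^2}$. A union bound and $N(S^-)\le N(S)\le N(S^+)$ finish the
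proof.
\end{proof}

By Lemmas~\ref{lem:count} and~\ref{lem:regular}, irregular instances contribute
$o(1)$ to the expected numbers of iterations and reassignments. In the rest of
this section and in Sections~\ref{sec:force} and~\ref{sec:calm}, the set $\X$ is
regular and all arguments are deterministic.

\begin{lemma}\label{lem:approx}
Every configuration $c$ satisfies $|\Psi(c)-\bar\Psi(c)|=\Ot(\sqrt n)$ and
$\norm{G(c)-\bar G(c)}=\Ot(\sqrt n)$.
\end{lemma}

\begin{proof}
For a smooth function $f$ of the $a$-th coordinate,
\[
  \sum_{x\in\X\cap V_i}f(x_a)=f(-\Lambda)N(V_i)
  +\int_{-\Lambda}^{\Lambda}f'(u)\,N(V_i\cap\{x_a>u\})\,du .
\]
The same identity holds with $\lambda$ in place of $N$, and corresponding counts
differ by $\Ot(\sqrt n)$. Apply this to $f(u)=u-c_{i,a}$ and
$f(u)=(u-c_{i,a})^2$.
\end{proof}

\section{Iterations with Bounded Force}\label{sec:force}

The expected potential is an integral of a Gaussian mixture over Voronoi cells.
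If we replace the mixture by a polynomial, the integral becomes a semialgebraic
function of the centers, and such a function has few nearly critical values.

We use two standard facts from real algebraic geometry~\cite{BPR}. Given $m\ge2$,
call a set \emph{simple} if it is defined by a first-order formula over the reals
with $O(1)$ variables and $O(1)$ polynomial inequalities of degree $O(m)$. The
coefficients are arbitrary real numbers.
\begin{itemize}
\item A simple subset of $\RR$ is a union of $m^{O(1)}$ points and intervals. This
  follows from cylindrical algebraic decomposition in a bounded number of
  variables.
\item A semialgebraic function on a subset of $\RR$ is differentiable outside a
  finite set.
\end{itemize}
Below, we count single points as intervals.

\begin{lemma}\label{lem:sard}
Let $p$ be a polynomial of degree at most $m$, let $j\le k$, and let
$\tau,\gamma>0$. Define
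\begin{gather*}
  F(c)=\int_Q\min_{i\le j}\norm{x-c_i}^2p(x)\,dx,\\
  S=\bigl\{c\in Q^j:\ \norm{\nabla F(c)}\le\gamma,\
     \norm{c_i-c_l}\ge\tau\text{ for }i\ne l\bigr\}.
\end{gather*}
Then $F(S)$ is a union of $m^{O(1)}$ intervals of length at most
$2kd\Lambda\gamma$. The exponent depends only on $k$ and $d$.
\end{lemma}

\begin{proof}
By dominated convergence, $F$ is continuously differentiable wherever the centers
are distinct, with $\nabla_{c_i}F=-2\int_{V_i}(x-c_i)p(x)\,dx$. In particular, $S$
is compact.

The graph of $F$ over the configurations is simple. To see this, note that each
closed cell has $O(1)$ vertices and can be triangulated with $O(1)$ simplices. So
$y=F(c)$ holds if and only if there are $O(1)$ possibly degenerate simplices
$\Sigma_{i,a}$ with the following properties: the vertices of $\Sigma_{i,a}$ lie
in the closure of $V_i$, the simplices have disjoint interiors and cover $Q$, and
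$y=\sum_{i,a}\int_{\Sigma_{i,a}}\norm{x-c_i}^2p(x)\,dx$. Each of these integrals is
the absolute value of a determinant times a polynomial of degree at most $m+2$ in
$c_i$ and the vertices. Derivatives can be defined by first-order formulas, so $S$
is simple as well.

For $y\in F(S)$, let $\xi(y)$ be the lexicographically smallest $c\in S$ with
$F(c)=y$. The graph of $\xi$ is simple. For each sign pattern in $\{-,0,+\}^{jd}$,
consider the interior points of $F(S)$ at which $\xi'$ exists and has these signs.
Each of these sets is simple. The rest of $F(S)$ is simple and finite. Hence $F(S)$
consists of $m^{O(1)}$ points and $m^{O(1)}$ intervals $I$ on which $\xi$ is
differentiable and each of its coordinates is monotone.

On such an interval, differentiating $F(\xi(y))=y$ gives
$1\le\gamma\sum_a|\xi_a'(y)|$. Each coordinate $\xi_a$ is monotone with values in
$[-\Lambda,\Lambda]$. Integration over $I$ yields $|I|\le2kd\Lambda\gamma$.
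\end{proof}

The next lemma replaces the trivial bound $\sum_t\delta_t=\Ot(n)$.

\begin{lemma}\label{lem:budget}
For every $g\ge\sqrt n$, we have $\sum_{t:\,g_t\le g}\delta_t=\Ot(g)$.
\end{lemma}

\begin{proof}
Let $q=\lceil3\rho^2\rceil$. On $[0,\rho^2/2]$, the Taylor polynomial of degree $q$
approximates $e^{-u}$ with error at most $(e\rho^2/(2q+2))^{q+1}\le2^{-q}\le1/n$.
Substituting $u=\norm{x-\mu_\ell}^2/2$ and summing over $\ell$, we obtain a
polynomial $p$ of degree $\Ot(1)$ with $|p-\lambda|\le1$ on $Q$. For the function
$F$ of Lemma~\ref{lem:sard}, Lemma~\ref{lem:approx} gives
\[
  |F(c)-\Psi(c)|=\Ot(\sqrt n),\qquad \norm{\nabla F(c)+2G(c)}=\Ot(\sqrt n).
\]

Apply Lemma~\ref{lem:sard} for each $j\le k$, with $\gamma=\Ot(g)$ and with $\tau$
smaller than all distances between simultaneous centers of the run. We find
$\Ot(1)$ intervals of length $\Ot(g)$ that contain $\Psi(c^t)$ for all $t$ with
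$g_t\le g$. Let $t_1<\dots<t_m$ be those of these iterations that start in one
interval $I$. By~\eqref{eq:drop},
\[
  \sum_{a=1}^m\delta_{t_a}\le\Psi(c^{t_1})-\Psi(c^{t_m})+\delta_{t_m}
  \le|I|+\sqrt k\,\rho g=\Ot(g).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:force}
There are $\Ot(\sqrt n)$ iterations with $g_t>\sqrt n$, and their forces sum to
$\Ot(n)$. The other iterations satisfy $\sum g_t^2=\Ot(n^{3/2})$.
\end{corollary}

\begin{proof}
For $g\ge\sqrt n$, Lemma~\ref{lem:budget} and~\eqref{eq:drop} show that $\Ot(n/g)$
iterations have $g<g_t\le2g$. Since $g_t\le\rho n$, there are only $\Ot(1)$ dyadic
ranges to consider. The last claim is Lemma~\ref{lem:budget} for $g=\sqrt n$.
\end{proof}

\section{Iterations with Small Movements}\label{sec:calm}

We now show that an iteration of force $g$ affects only about $g+1$ points. There
are two obstacles. The center of a small cluster moves far under a small force,
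and the bisector of two close centers turns quickly. We will see that neither
happens where the data is dense, provided that all movements are small. Let
\[
  \theta=\rho^{-2},\qquad K=\Lambda^5,\qquad \Delta=K^{-k},\qquad
  h=\theta\Delta^2/8,\qquad \eta=h/(8\rho).
\]
These numbers and their reciprocals are $\Ot(1)$. An iteration is \emph{calm} if no
cluster is empty and no center moves by more than $\eta$.

\begin{lemma}\label{lem:noncalm}
Only $\Ot(\sqrt n)$ iterations are not calm.
\end{lemma}

\begin{proof}
Fewer than $k$ iterations remove a center. All other iterations that are not calm
have $\delta_t\ge\eta^2$. Apply Lemma~\ref{lem:budget} to those with
$g_t\le\sqrt n$ and Corollary~\ref{cor:force} to the rest.
\end{proof}

In the next two lemmas, $c=c^t$ for a calm iteration $t$.

\begin{lemma}\label{lem:thin}
Let $r\ge\eta$. If $\lambda(V_i)\ge3\Lambda^3$ and another center lies within
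distance $r$ of $c_i$, then $V_i$ is contained in a slab of width $18\rho^2r$.
\end{lemma}

\begin{proof}
Let $f$ be the signed distance from the bisector of the two centers, with $f\ge0$
on $V_i$. Fix $z\in V_i$. The polytope $V'=(1-\theta)V_i+\theta z$ lies in $V_i$,
and $f\ge\theta f(z)$ on $V'$.

The map from $V_i$ to $V'$ moves points by at most $\theta\rho=1/\rho$.
By~\eqref{eq:lip}, $\lambda(V')\ge(1-\theta)^d\lambda(V_i)/e\ge\lambda(V_i)/3$.
Then~\eqref{eq:ratio} gives $N(V')\ge N(V_i)/12$. Since $c_i^{t+1}$ is the mean of
the points in $V_i$,
\[
  \theta f(z)/12\le f(c_i^{t+1})\le r/2+\eta\le3r/2 .\qedhere
\]
\end{proof}

We call $c_i$ \emph{competitive} at $x$ if
$\norm{x-c_i}^2\le\min_l\norm{x-c_l}^2+2h$.

\begin{lemma}\label{lem:sep}
Let $x\in Q$ with $\lambda(x)\ge\Lambda^4h^{-d}$, and let $c_i$ be competitive at
$x$. Then every other center has distance at least $\Delta$ from $c_i$, and
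$N(V_i)\ge h^d\lambda(x)/6$.
\end{lemma}

\begin{proof}
For $R\in[\Delta,1]$, let $J_R=\{l:\norm{c_l-c_i}<R\}$. Choose an axis-parallel
cube $B_0\subseteq Q$ of diameter $R/4$ that contains $c_i$, and let
$B_R=(1-\theta)x+\theta B_0$. This cube has side length
$\theta R/(4\sqrt d)\ge h$, and $\lambda\ge\lambda(x)/e$ on it by~\eqref{eq:lip}.
For $l\notin J_R$, the affine function $z\mapsto\norm{z-c_l}^2-\norm{z-c_i}^2$ is
at least $R^2/2$ on $B_0$ and at least $-2h$ at $x$. On $B_R$, it is therefore at
least $\theta R^2/2-2h>0$. So $B_R$ is covered by the cells $V_l$ with $l\in J_R$.

Suppose that another center is closer than $\Delta$ to $c_i$. One of the $k$
intervals $[K^a\Delta,K^{a+1}\Delta)$ with $0\le a<k$ contains none of the
distances from $c_i$ to the other centers. Write it as $[r,R)$. Every center in
$J_R$ then has another center within distance $r$.

A slab of width $w$ covers at most a fraction $\sqrt d\,w/w'$ of a cube of side
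length $w'$. By Lemma~\ref{lem:thin}, a cell $V_l$ with $l\in J_R$ and
$\lambda(V_l)\ge3\Lambda^3$ thus covers at most a fraction
$72d\rho^4/K\le1/(2k)$ of $B_R$. The other cells of $J_R$ must cover half of $B_R$,
so their total $\lambda$-measure is at least $h^d\lambda(x)/(2e)\ge\Lambda^4/6$.
But it is at most $3k\Lambda^3$. This contradiction proves the first claim.

Now $J_\Delta=\{i\}$, so $B_\Delta\subseteq V_i$. Since
$\lambda(B_\Delta)\ge h^d\lambda(x)/e\ge\Lambda^3$, the second claim follows
from~\eqref{eq:ratio}.
\end{proof}

Partition $Q$ into $\Ot(1)$ congruent axis-parallel cubes of diameter at most
$1/\rho$, which we call \emph{tiles}. Let $w(x)$ be the number of data points in
the tile of $x$. A tile is \emph{dense} if it contains at least $6\Lambda^4h^{-d}$
points. By~\eqref{eq:lip} and~\eqref{eq:ratio}, every $x$ in a dense tile satisfies
$w(x)/6\le\lambda(x)=\Ot(w(x))$. So Lemma~\ref{lem:sep} applies there, and in a
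calm iteration
\begin{equation}\label{eq:check}
  N(V_i)\ge h^dw(x)/36\quad
  \text{whenever $c_i$ is competitive at a point $x$ of a dense tile.}
\end{equation}

For a data point $x$, let $\gap_t(x)$ be the difference between the two smallest
of the numbers $\norm{x-c_i^t}^2$, or $\infty$ if there is only one center. The
\emph{margin} of $x$ is
\[
  M_t(x)=\begin{cases}
    w(x)\cdot\min\{h,\gap_t(x)\}&\text{if the tile of $x$ is dense,}\\
    0&\text{otherwise.}\end{cases}
\]
The factor $w(x)$ makes margins comparable with forces, whatever the cluster sizes
are. Let $A=144\rho h^{-d}=\Ot(1)$.

\begin{lemma}\label{lem:margin}
Let iteration $t$ be calm.
\begin{enumerate}
\item[(a)] For every $s\ge0$, there are $\Ot(s+1)$ data points with $M_t(x)\le s$.
\item[(b)] Every data point satisfies $|M_{t+1}(x)-M_t(x)|\le Ag_t$. If
  $M_t(x)>Ag_t$, then $c^t$ and $c^{t+1}$ assign $x$ to the same cluster.
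\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to consider one tile, say with $w$ points. If it is not dense or if
$wh\le s$, then $w=\Ot(s+1)$. Otherwise, $M_t(x)\le s$ implies $\gap_t(x)\le s/w$.
The two centers nearest to $x$ are at least $\Delta$ apart by Lemma~\ref{lem:sep},
so $x$ is within distance $s/(2w\Delta)$ of their bisector. As $\lambda=\Ot(w)$ on
the tile, the part of the tile this close to a given bisector has
$\lambda$-measure $\Ot(s)$. It contains $\Ot(s+1)$ points by~\eqref{eq:ratio}.

(b) We may assume that the tile of $x$ is dense. Each number $\norm{x-c_i}^2$
changes by at most $2\rho\norm{c_i^{t+1}-c_i^t}\le h/4$. For a center that is not
competitive at $x$ in $c^t$, this number exceeds the minimum by more than $h$ both
before and after the iteration. Such a center affects neither the assignment of
$x$ nor its margin.

By~\eqref{eq:check}, a competitive center moves by at most $36g_t/(h^dw(x))$. Its
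squared distance from $x$ thus changes by at most $Ag_t/(2w(x))$. Both claims
follow.
\end{proof}

\section{Counting Nearly Critical Configurations}\label{sec:sub}

In this section and the next, $\sigma$ is fixed. Thus $\Lambda=\Theta(\log n)$,
and constants may depend on $\sigma$ and $\nu$. We call $\X$ \emph{typical} if it
is regular and all its points have norm at most $\sqrt{4.1\ln n}$. By the Gaussian
tail bound, this fails with probability at most $n^{-1.05+o(1)}$.

We first confine calm iterations to a compact set that does not depend on $n$.

\begin{lemma}\label{lem:compact}
There are constants $R_0,\tau>0$ such that, if $\X$ is typical and iteration $t$
is calm, then the centers of $c^t$ have norm at most $R_0$ and pairwise distances
at least $\tau$.
\end{lemma}

\begin{proof}
We have $\ln(\lambda(x)/n)=-\norm x^2/2+O(\norm x+1)$. Let $a$ be a large constant.
One of the intervals $(100^ma,100^{m+1}a]$ with $0\le m\le k$ contains the norm of
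no center. Call the centers beyond this interval \emph{outer}. Suppose that there
is an outer center, and let $c_1$ be one of least norm $R$. Then
$R\le\sqrt{4.1\ln n}$, and all centers that are not outer have norm at most
$R/100$.

The unit cube $B$ centered at $0.6c_1$ is therefore covered by outer cells. It has
$\lambda(B)\ge ne^{-0.2R^2}\ge n^{0.18}$, so $N(B)\ge ne^{-0.2R^2}/2$. Every outer
cluster has a center of mass of norm at least $R-\eta\ge0.9R$. Hence the sum of
$\norm x-0.9R$ over the points of the outer clusters is nonnegative. Each point of
$B$ contributes at most $-2$ to this sum. It follows that
\[
  ne^{-0.2R^2}\le2N(B)\le\sum_{x\in\X,\ \norm x\ge0.9R}\norm x
  \le ne^{-0.4R^2}+\Ot(1),
\]
where the last step sums~\eqref{eq:ratio} over the tiles. This is impossible,
because the left-hand side is at least $n^{0.18}$ and at least $2ne^{-0.4R^2}$. So
we can take $R_0=100^{k+1}a$.

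On the ball of radius $R_0+1$ we have $\lambda=\Omega(n)$. Thus there is a constant
$\beta\in(0,1]$ such that, for each constant $R\le1$ and large $n$, an
axis-parallel cube of diameter $R/2$ around a center contains at least
$\beta R^dn$ points. Let $r=\beta R^d/(16k)$. Suppose that $c_i$ has another center
within distance $r$, but none at a distance in $(r,R]$.

The points of the cube around $c_i$ then belong to centers within distance $r$ of
$c_i$. One of these centers, say $c_l$, gets at least $16rn$ points. Let $H$ be its
bisector with another center within distance $r$ of it. By~\eqref{eq:ratio}, at
most $4rn+\Lambda^3\le8rn$ points of $V_l$ are within distance $2r$ of $H$. So the
center of mass of the cluster has distance at least $r$ from $H$. But this distance
is at most $r/2+\eta<r$, a contradiction.

Finally, let $r_0=1$, $r_{m+1}=\beta r_m^d/(16k)$, and $\tau=r_k$. If $c_i$ had
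another center within distance $\tau$, then one of the $k$ intervals
$(r_{m+1},r_m]$ would give the situation just excluded.
\end{proof}

For $j\le k$, let $D=jd$, and let $\mathcal K_j\subseteq\RR^D$ be the compact set
of all $j$-tuples of centers with norms at most $R_0+1$ and pairwise distances at
least $\tau/2$.

\begin{lemma}\label{lem:volume}
At tuples of distinct centers, the gradient and the Hessian of $F_\nu$ exist and
are jointly continuous in $\nu$ and $c$. If $\nu$ has degeneracy at most $r$, then
it has a neighborhood $\mathcal U$ such that, uniformly in $\nu'\in\mathcal U$,
$j\le k$, and $0<\gamma\le1$,
\[
  \vol\{c\in\mathcal K_j:\norm{\nabla F_{\nu'}(c)}\le\gamma\}=O(\gamma^{D-r}).
\]
\end{lemma}

\begin{proof}
Let $F_0$ be the function that belongs to a single standard Gaussian. Then
$F_\nu(c)=\int F_0(c_1-\mu,\dots,c_j-\mu)\,d\nu(\mu)$, where $\mu$ ranges over a
compact set. So the first claim follows if $F_0$ is $C^2$.

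The gradient $\nabla_{c_i}F_0$ is the integral of $2(c_i-x)\varphi(x)$ over the
Voronoi cell of $c_i$ in $\RR^d$. This cell is cut out by pairwise different
hyperplanes. It suffices to show that the integrals of $f=\varphi$ and
$f=x_a\varphi$ over it are $C^1$ in the coefficients of these hyperplanes. After
permuting and reflecting coordinates, write one constraint as $x_d\le b(x')$ with
$b$ affine, and let $\chi$ be the indicator of the others. For almost every $x'$,
the point $(x',b(x'))$ lies on no other hyperplane. By dominated convergence, the
derivative with respect to a coefficient of $b$ is
$\int(f\chi)(x',b(x'))\,\partial b(x')\,dx'$, and this is continuous in the
coefficients of all constraints.

For the second claim we may assume $D>r$. Let $c\in\mathcal K_j$. If
$\nabla F_\nu(c)\ne0$, then $\norm{\nabla F_{\nu'}}$ is bounded away from $0$ on a
box around $c$ for all $\nu'$ near $\nu$. Otherwise, the Hessian at $c$ has an
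invertible square submatrix $H$ of order $D-r$. On a box around $c$ and for $\nu'$
near $\nu$, this submatrix stays within $1/(2\norm{H^{-1}})$ of $H$. Fix the $r$
coordinates that do not belong to columns of $H$. Then any two points of the box
with $\norm{\nabla F_{\nu'}}\le\gamma$ are at most $4\norm{H^{-1}}\gamma$ apart. By
Fubini's theorem, the box contributes a volume of $O(\gamma^{D-r})$. Finitely many
boxes cover $\mathcal K_j$.
\end{proof}

\begin{lemma}\label{lem:anti}
For fixed $c\in\mathcal K_j$ and $s\ge1$, we have
$\Pr[\norm{G(c)}\le s]=O\bigl((s/\sqrt n)^D\bigr)$.
\end{lemma}

\begin{proof}
Let $B_i\subseteq V_i$ be the axis-parallel cube of diameter $\tau/4$ centered at
$c_i$. The density of each data point is $\Omega(1)$ on these cubes. So we can
generate a point as follows, for some constant $\alpha>0$. For each $i$, with
probability $\alpha$ it gets type $i$ and is uniform in $B_i$. Otherwise it is
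drawn from a residual distribution.

Except with probability $e^{-\Omega(n)}$, every type occurs at least $\alpha n/2$
times. Condition on such types and on the residual points. Then the $D$ coordinates
of $G(c)$ are independent. Each is a constant plus a sum of $\Omega(n)$ independent
variables that are uniform on an interval of constant length. Such a sum has
density $O(1/\sqrt n)$, by Fourier inversion and
$\int|\sin(u)/u|^m\,du=O(1/\sqrt m)$.
\end{proof}

We can now prove the main lemma of this section. Let $\nu_n$ be the empirical
distribution of the means.

\begin{lemma}\label{lem:slow}
Let $\nu_n\in\mathcal U$, with $\mathcal U$ and $r$ as in Lemma~\ref{lem:volume}.
For typical $\X$, let $Z$ be the largest number of calm iterations with
$g_t\le\sqrt n$ in any run. Otherwise let $Z=0$. Then $\mathbb E\,Z=\Ot(n^{r/2})$.
\end{lemma}

\begin{proof}
Classify these iterations by the number $j$ of centers and by the smallest
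$s\in\{1,2,4,\dots\}$ with $g_t\le s$. There are $O(\log n)$ classes, and
$s\le2\sqrt n$. Fix a class, and partition $\RR^D$ into boxes of side length $s/n$.

Let $\X$ be typical, and consider a box that contains $c^t$ for an iteration of the
class. By Lemma~\ref{lem:compact}, it lies in $\mathcal K_j$. As $c$ ranges over
the box, only points within distance $O(\rho s/n)$ of a bisector of $c^t$ can
change their cell. There are $\Ot(s)$ such points by~\eqref{eq:ratio}. Hence
$\norm{G(c)}\le Ls$ throughout the box, for a deterministic number $L=\Ot(1)$.

Only $\Ot(1)$ iterations of the class start in this box. For $s=1$, this follows
from Lemma~\ref{lem:count}. For $s\ge2$, note that $\Psi$ is locally Lipschitz and
has gradient $-2G$ almost everywhere. It therefore varies by $\Ot(s^2/n)$ on the
box, while each iteration of the class lowers it by at least $s^2/(4n)$.

The Gaussian mass outside $Q$ is negligible, so $n\nabla F_{\nu_n}=-2\bar G+o(1)$
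on $\mathcal K_j$. By Lemma~\ref{lem:approx}, the box lies in the deterministic set
$Y=\{c\in\mathcal K_j:\norm{\nabla F_{\nu_n}(c)}\le\gamma\}$ for a suitable
$\gamma=\Ot(n^{-1/2})$. Thus, in every run, the size of the class is at most
\[
  \Ot\bigl((n/s)^D\bigr)\cdot\vol\{c\in Y:\norm{G(c)}\le Ls\}.
\]
By Fubini's theorem and Lemmas~\ref{lem:volume} and~\ref{lem:anti}, the expectation
of this expression is
\[
  \Ot\Bigl((n/s)^D\cdot n^{-(D-r)/2}\cdot(s/\sqrt n)^D\Bigr)=\Ot(n^{r/2}).\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Let $\X$ be regular. By Lemma~\ref{lem:approx}, the center of mass of the data in a
cell of $\lambda$-measure $\Omega(n)$ is within $\Ot(n^{-1/2})$ of the center of
mass of $\lambda$ in that cell. We design mixtures on which the bisector drifts
just fast enough to dominate this error. Both are described around the origin and
can then be moved into the cube of admissible means.

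\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
For a symmetric density $p$, let $H(b)=\int_0^bp$ and $E(b)=\int_b^\infty xp(x)\,dx$.
If we split the line at $b$, then the midpoint of the two centers of mass is
$b+u(b)$, where
\[
  u(b)=\frac{H(b)E(b)}{1/4-H(b)^2}-b .
\]
For $p_*(x)=\frac12(1+x^2)^{-3/2}$ we have $H(b)=b/(2\sqrt{1+b^2})$ and
$E(b)=1/(2\sqrt{1+b^2})$, so $u\equiv0$. This is a known property of Student's
$t_2$-distribution~\cite{NBA}. Fix $m\ge1/\varepsilon$. The Taylor coefficients of
$u$ at $0$ up to order $2m+1$ depend only on the vector
\[
  J(p)=\bigl(E(0),\,p(0),\,p''(0),\dots,p^{(2m)}(0)\bigr),
\]
which is linear in $p$.

Keep $p_*$ on $[-1,1]$, and replace each tail by an atom at its center of mass.
This preserves $J$. By adding a small even polynomial on $[-1,1]$ and adjusting the
weight and position of the atoms, we can realize every vector near $J(p_*)$. Choose
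$m+3$ such probability measures whose vectors span a simplex with $J(p_*)$ in its
interior. They have smooth densities near $0$, so this property survives
convolution with a sufficiently narrow Gaussian. Hence some convex combination
$\nu$ of them has a convolution $p$ with $J(p)=J(p_*)$. The measure $\nu$ has
bounded support, and scaling this support into a unit interval determines $\sigma$.

For this $p$, the function $u$ is analytic. It tends to $-\infty$ as $b\to\infty$,
because the two centers of mass are then $o(1)$ and $b+O(1)$. Thus
$u(b)=\alpha b^q(1+O(b))$ near $0$, with $\alpha\ne0$ and $q>2m+1$.

Let the means be the $(\ell-\frac12)/n$-quantiles of $\nu$. Replacing $\nu$ by their
empirical distribution changes the mass and the first moment of each half-line by
$O(1/n)$. On regular instances, the midpoint $b_t$ of the two centers therefore
satisfies $|b_{t+1}-b_t-u(b_t)|=\Ot(n^{-1/2})$ while it is bounded. Let
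$z=n^{-1/(2q+2)}$, and start with $b_0=2z$. The error term is $o(z^q)$. As long as
$b_t\in[z,3z]$, the midpoint moves by $\Theta(z^q)$, and the method does not stop.
Leaving this interval takes $\Omega(z^{1-q})=\Omega(n^{1/2-1/(q+1)})$ iterations,
and $1/(q+1)<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $a^2=\Lambda^C/\sqrt n$, where $C\ge2$ is so large that the sampling errors are
$o(a^2)$. Put half of the means at $ae_1$ and the others at $-ae_1$. For odd $n$,
the imbalance adds an error of only $O(1/n)$.

Let $\varphi$ and $\Phi$ now denote the one-dimensional Gaussian density and
distribution function. For a unit vector $v$ and $|b|\le1$, the halfspace
$\{v\cdot x>b\}$ has mass $1-\Phi(b)+O(a^2)$ under the mixture. Its first moment is
\begin{multline*}
  \frac{\varphi(b-av_1)+\varphi(b+av_1)}2\,v
  +\frac a2\bigl(\Phi(b+av_1)-\Phi(b-av_1)\bigr)e_1\\
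  =\bigl(\varphi(b)+O(a^2)\bigr)v+a^2v_1\varphi(b)\,e_1+O(a^4).
\end{multline*}
The complementary halfspace has the opposite first moment. So on regular instances
the next bisector $\{v'\cdot x=b'\}$ satisfies
\[
  v_1'=v_1+a^2v_1(1-v_1^2)+o(a^2),\qquad b'=\psi(b)+O(a^2),
\]
where $\psi(b)=\frac{\varphi(b)}2\bigl(\frac1{1-\Phi(b)}-\frac1{\Phi(b)}\bigr)$.

Start with $b=0$ and $v_1=1/2$. Since $\psi(0)=0$ and $\psi'(0)=2/\pi<1$, the offset
remains $O(a^2)$. Hence $v_1$ grows by $\Theta(a^2)$ in each of $\Omega(a^{-2})$
iterations before it reaches $3/4$. In each of them, the center of a cluster with
$\Theta(n)$ points moves by $\Omega(a^2)$. After the first iteration, this requires
$\Omega(na^2/\rho)\ge\sqrt n$ reassignments.
\end{proof}

\section{Putting the Pieces Together}\label{sec:putting}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

Let $\X$ be regular, and let $\Gamma=\sum_tg_t$. Cut the run into blocks of
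consecutive iterations. A block ends as soon as it contains an iteration that is
not calm or its forces sum to more than $1$. By Lemma~\ref{lem:noncalm}, there are
at most $\Gamma+\Ot(\sqrt n)$ blocks.

Consider a block $t,\dots,t'$ with $t<t'$. The iterations $t,\dots,t'-1$ are calm
and have total force at most $1$. By Lemma~\ref{lem:margin}(b), every point with
$M_t(x)>A$ stays in its cluster throughout the block. By Lemma~\ref{lem:margin}(a),
there are only $\Ot(1)$ other points. So the block has length $\Ot(1)$ by
Lemma~\ref{lem:count}. Together with Corollary~\ref{cor:force} and the
Cauchy--Schwarz inequality, this gives
\[
  T=\Ot(\Gamma+\sqrt n),\qquad \Gamma=\Ot\bigl(n+n^{3/4}\sqrt T\bigr).
\]
Consequently,
\begin{equation}\label{eq:total}
  T=\Ot(n^{3/2})\qquad\text{and}\qquad\Gamma=\Ot(n^{3/2}).
\end{equation}

If iteration $t$ is calm, then by Lemma~\ref{lem:margin} iteration $t+1$ reassigns
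at most $L(g_t+1)$ points, where $L=\Ot(1)$. Each of the $\Ot(\sqrt n)$ remaining
iterations reassigns at most $n$ points. The total is
$\Ot(\Gamma+T+n^{3/2})=\Ot(n^{3/2})$.

Finally, let $1\le s\le\sqrt n$. For $s\le2L$, the last claim of the theorem follows
from~\eqref{eq:total}. For $s>2L$, a calm iteration that is followed by $s$
reassignments has $g_t\ge s/(2L)$. By Corollary~\ref{cor:force} and
Lemma~\ref{lem:noncalm}, the number of iterations with at least $s$ reassignments is
therefore $\Ot(n^{3/2}/s^2+\sqrt n)=\Ot(n^{3/2}/s^2)$. Irregular instances add $o(1)$
to all these expectations. \qed

\subsection{Proof of Theorem~\ref{thm:time}}

If $\X\not\subseteq Q$, we run the plain method. Otherwise we count the points in each
tile. We maintain the size and the sum of each cluster, the clock
$\Gamma_t=\sum_{1\le u<t}g_u$, and a priority queue of the data points. To
\emph{inspect} $x$ in iteration $t$ means to find its nearest center, to update the
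sizes and sums, and to give $x$ the key $\Gamma_t+M_t(x)/A$. This takes time
$O(\log n)$. The next centers and the force are computed from the sizes and sums in
constant time.

Call an iteration \emph{safe} if it is calm and satisfies~\eqref{eq:check}. Being
competitive is a system of linear inequalities in $x$. So safety can be tested in time
$\Ot(1)$, with one linear program of constant size for each tile and center.
Iteration $0$ is carried out directly, and iteration $1$ inspects all points. For
$t\ge2$, we proceed as follows.
\begin{itemize}
\item If iteration $t-1$ was safe, then extract the points with key at most $\Gamma_t$
  and inspect each of them once.
\item Otherwise, inspect all points.
\end{itemize}

The proof of Lemma~\ref{lem:margin}(b) uses only safety and $\X\subseteq Q$. Suppose
that $x$ was last inspected in iteration $u$ and is skipped in iteration $t$. Then the
iterations $u,\dots,t-1$ are safe and $M_u(x)>A(\Gamma_t-\Gamma_u)$. So $x$ has not
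changed its cluster. Thus the algorithm is correct, whether or not $\X$ is regular.

Now let $\X$ be regular. Then every calm iteration is safe, and the full passes take
time $\Ot(n^{3/2})$ by Lemma~\ref{lem:noncalm}. To count the other inspections, let each
calm iteration $v$ pay each point $x$ the amount $\min\{1,2Ag_v/M_v(x)\}$, read as $1$ if
$M_v(x)=0$.

Suppose that $x$ is inspected in iteration $u$ and that its next inspection, in iteration
$t$, is caused by its key. Then $M_u(x)\le A(\Gamma_t-\Gamma_u)$. As $x$ was skipped in
between, Lemma~\ref{lem:margin}(b) gives $M_v(x)\le2M_u(x)$ for $u\le v<t$. Hence $x$
receives at least $1$ from the iterations $u,\dots,t-1$.

It remains to bound what iteration $v$ pays. Let $b=2Ag_v+1$. By
Lemma~\ref{lem:margin}(a), the points with $M_v(x)\le b$ receive $\Ot(b)$ in total. For
$i\ge0$, the $\Ot(2^ib)$ points with $2^ib<M_v(x)\le2^{i+1}b$ receive at most $2^{-i}$
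each. Since $M_v(x)\le n$, only $O(\log n)$ values of $i$ occur. So iteration $v$ pays
$\Ot(g_v+1)$. By~\eqref{eq:total}, the total running-time is $\Ot(n^{3/2})$.

On irregular instances the running-time is $\Ot(n^{O(1)})$. By Lemma~\ref{lem:regular},
they add $\Ot(1)$ to the expectation. \qed

\subsection{Proofs of Theorem~\ref{thm:deg} and Corollary~\ref{cor:line}}

Take $\mathcal U$ from Lemma~\ref{lem:volume}. On typical instances,
$T\le Z+\Ot(\sqrt n)$ by Corollary~\ref{cor:force} and Lemma~\ref{lem:noncalm}, and
$\mathbb E\,Z=\Ot(n^{r/2})$ by Lemma~\ref{lem:slow}. By~\eqref{eq:total}, instances that
are regular but not typical contribute at most $n^{3/2-1.05+o(1)}=o(\sqrt n)$ to the
expectation. Irregular instances contribute $o(1)$. This proves Theorem~\ref{thm:deg}.

Now let $d=1$, and let $\nu$ be arbitrary. The density $p$ of the mixture is positive
everywhere. For centers $c_1<\dots<c_j$, let $b_i=(c_i+c_{i+1})/2$, $b_0=-\infty$, and
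$b_j=\infty$. Then $\partial_iF_\nu=2\int_{b_{i-1}}^{b_i}(c_i-x)p(x)\,dx$. The Hessian is
tridiagonal, and
\[
  \partial_{i+1}\partial_iF_\nu=-\tfrac12(c_{i+1}-c_i)\,p(b_i)\ne0 .
\]
A vector in its kernel is thus determined by its first entry. So every $\nu$ has
degeneracy at most $1$. The probability measures on $[0,1]$ form a compact space in the
weak topology, and finitely many of the neighborhoods from Theorem~\ref{thm:deg} cover it.
This proves Corollary~\ref{cor:line}. \qed

\section{Conclusions}

For fixed $k$ and $d$, a complete run of $k$-means on perturbed data takes
$n^{3/2}\cdot\poly(\log n,1/\sigma)$ expected iterations, and it can be computed within the
same time. For constant $\sigma$, the best general exponent of $n$ in the number of
iterations is $1/2$ on the line. In higher dimensions it lies between $1/2$ and $3/2$.

We conjecture that $1/2$ is the answer in every fixed dimension. By
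Theorem~\ref{thm:main}, only iterations that reassign fewer than $\sqrt n$ points are in
question. By Theorem~\ref{thm:deg}, only instances that approach mixtures of degeneracy at
least two can be counterexamples. Such mixtures do exist: a single spherical Gaussian in
$\RR^3$ is one, because critical configurations can be rotated. There, one would like to
show that a slow run is soon trapped in a local optimum. The difficulty is that the same
points can cross the bisectors many times, so their randomness is not fresh.

A second question is whether a subquadratic dependence on $n$ is compatible with a
polynomial dependence on $k$ and $d$. Both Lemma~\ref{lem:count} and Lemma~\ref{lem:sard}
would have to be replaced for this.

\end{document}
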